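\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sign}{sign}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A lower bound for the numerical index of real $L_p(\mu)$]
{A short proof of the lower bound for the numerical index of real
$\boldsymbol{L_p(\mu)}$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mart\'{\i}n, Mer\'{\i} and Popov proved that, for $1<p<\infty$, the real
space $L_p(\mu)$ has numerical index at least $M_p/(12\e)$, where
$M_p=\max_{t\in[0,1]}\frac{|t^{p-1}-t|}{1+t^p}$. We derive this from one
algebraic identity and one choice of signs, with no complexification and
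no approximation by simple functions. The argument also improves the
constant: if $1/p+1/q=1$, then
$$
\sup_{\|x\|_p=1}\Bigl|\int |x|^{p-1}\sign(x)\,Tx\,d\mu\Bigr|
\geq \frac{M_p}{p^{1/p}q^{1/q}}\,\|T\|\geq\frac{M_p}{2}\,\|T\|
$$
for all bounded linear operators $T$ on real $L_p(\mu)$.
\end{abstract}

\maketitle

\section{Introduction}

The numerical index measures how well the numerical range of an operator
controls its norm. If $X\neq\{0\}$ is a Banach space and $\mathcal{L}(X)$
is the space of bounded linear operators on it, the \emph{numerical
radius} of $T\in\mathcal{L}(X)$ and the \emph{numerical index} of $X$ are
\begin{align*}
v(T)&=\sup\bigl\{|x^*(Tx)|\ :\ x\in X,\ x^*\in X^*,\
\|x\|=\|x^*\|=x^*(x)=1\bigr\},\\
n(X)&=\inf\bigl\{v(T)\ :\ T\in\mathcal{L}(X),\ \|T\|=1\bigr\}.
\end{align*}
Complex spaces always satisfy $n(X)\geq1/\e$. There is no such bound over
the reals, since a quarter turn of the Euclidean plane has numerical
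radius zero. See \cite{BD,DMPW,KMP} for the general theory.

From now on $(\Omega,\Sigma,\mu)$ is an arbitrary measure space,
$1<p<\infty$, $q=p/(p-1)$, and the space $L_p(\mu)$ is \emph{real} and
non-zero. Its $m$-dimensional version is $\ell_p^m$. Two constants will
appear:
$$
M_p=\max_{t\in[0,1]}\frac{|t^{p-1}-t|}{1+t^p}
\qquad\text{and}\qquad
\kappa_p=\frac{1}{p^{1/p}q^{1/q}}\,.
$$
Here $M_p>0$ unless $p=2$. Also $\kappa_p\geq1/2$, because the weighted
arithmetic--geometric mean inequality gives
$p^{1/p}q^{1/q}\leq \frac pp+\frac qq=2$.

The question of the value of $n\bigl(L_p(\mu)\bigr)$ goes back to
\cite{DMPW}. The results closest to this note are the following.
\begin{itemize}
\item[(a)] Mart\'{\i}n, Mer\'{\i} and Popov \cite{MMP1} showed that
$n\bigl(L_p(\mu)\bigr)\geq M_p/(12\e)$. This settled the question of
Finet and Li of whether the index is positive for $p\neq2$.
\item[(b)] In \cite{MMP2} the same authors replaced half of their
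argument and reached the bound $\kappa_pM_p/6$.
\item[(c)] Chiclana \cite{Chiclana} proved that $n(\ell_p^2)=M_p$; an
earlier estimate in dimension two is in \cite{MM}.
\item[(d)] As reported in \cite{Perelmuter}, a manuscript of Colbrook
shows that $n(\ell_p^3)<M_p$ for $p\neq2$.
\end{itemize}
Our purpose is to give a short proof of (a). It uses none of these
results, and it yields the stronger estimate
\begin{equation}\label{eq:main}
n\bigl(L_p(\mu)\bigr)\geq\kappa_pM_p\geq\frac{M_p}{2}\,.
\end{equation}

We identify $L_p(\mu)^*$ with $L_q(\mu)$ through
$\pair{f}{x}=\int_\Omega fx\,d\mu$, so that the adjoint $T^*$ of
$T\in\mathcal{L}\bigl(L_p(\mu)\bigr)$ acts on $L_q(\mu)$. Put
$x^\#=|x|^{p-1}\sign(x)$. When $\|x\|_p=1$, this is the only norm-one
functional taking the value $1$ at $x$. By homogeneity, $v(T)$ is
therefore the least constant for which
\begin{equation}\label{eq:radius}
\bigl|\pair{x^\#}{Tx}\bigr|\leq v(T)\,\|x\|_p^p
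\qquad\bigl(x\in L_p(\mu)\bigr).
\end{equation}
Like the earlier proofs, ours passes through the \emph{absolute numerical
radius}
$$
|v|(T)=\sup_{\|x\|_p=1}\int_\Omega|x|^{p-1}|Tx|\,d\mu,
$$
which was introduced in \cite{MMP1}. The two steps are
$$
v(T)\geq M_p\,|v|(T)\qquad\text{and}\qquad |v|(T)\geq\kappa_p\,\|T\|.
$$

The first inequality is the sharp form of \cite[Theorem~1]{MMP1}, which
has $M_p/6$ in place of $M_p$ and on which both (a) and (b) depend. From
that proof we take the idea of cutting $x$ in two according to the sign
of $x^\#Tx$ and rescaling a piece. There, only the larger of the two
contributions is kept, error terms are bounded separately, and an unknown
cross term is eliminated by comparing two scalings. We instead rescale
each piece in turn and subtract, which leaves no error terms. The
resulting test vectors are the analogues of $(1,\pm t)$ and $(t,\pm1)$,
which are standard in $\ell_p^2$ (see \cite{MM}). In that setting, their
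use with a common value of $t$ and the inequality
$|t-t^{p-1}|\leq1-t^p$ both occur in
\cite[Lemmas~3.1 and~6.2(v)]{Chiclana}.

The second inequality is known \cite[Theorem~2.1]{MMP2}. A weaker version
was obtained in \cite{MMP1} by complexifying $T$ and invoking the bound
$1/\e$ for complex spaces. The idea of \cite{MMP2}, which we follow, is
to replace $x$ by a function of larger modulus with suitable signs. In
that paper the signs come from an inductive convex decomposition of step
functions and a density argument. Here they are read off from the adjoint
operator.

\section{The results}

We begin with the comparison of the two radii.

\begin{theorem}\label{thm:radii}
If $T$ is a bounded linear operator on real $L_p(\mu)$, $1<p<\infty$,
then
$$
v(T)\geq M_p\,|v|(T).
$$
\end{theorem}

\begin{proof}
Let $\|x\|_p=1$ and $t\in[0,1]$. Split $x=a+b$, where
$a=x\chi_{\{x^\#Tx\geq0\}}$ and $b=x\chi_{\{x^\#Tx<0\}}$, and put
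$$
D=\pair{a^\#}{Ta}-\pair{b^\#}{Tb},\qquad
S=\pair{a^\#}{Tb}-\pair{b^\#}{Ta}.
$$
Then
$$
\int_\Omega|x|^{p-1}|Tx|\,d\mu=\pair{a^\#-b^\#}{T(a+b)}=D+S.
$$
For $\theta=\pm1$, consider $y=a+\theta tb$ and $z=ta+\theta b$. As $a$
and $b$ have disjoint supports,
$$
y^\#=a^\#+\theta t^{p-1}b^\#,\qquad
z^\#=t^{p-1}a^\#+\theta b^\#,\qquad
\|y\|_p^p+\|z\|_p^p=1+t^p.
$$
Expanding by bilinearity, we find
$$
\pair{y^\#}{Ty}-\pair{z^\#}{Tz}=(1-t^p)\,D+\theta\,(t-t^{p-1})\,S.
$$
Choose $\theta$ so that the two terms on the right do not have opposite
signs. Then \eqref{eq:radius} gives
$$
(1+t^p)\,v(T)\geq(1-t^p)\,|D|+|t-t^{p-1}|\,|S|\geq|t-t^{p-1}|\,(D+S),
$$
where the last step holds because $t$ and $t^{p-1}$ both lie in
$[t^p,1]$. Divide by $1+t^p$ and take the supremum over $t$ and $x$.
\end{proof}

Next we compare the absolute numerical radius with the norm.

\begin{theorem}[{\cite[Theorem~2.1]{MMP2}}]\label{thm:norm}
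If $T$ is a bounded linear operator on real $L_p(\mu)$, $1<p<\infty$,
then
$$
|v|(T)\geq\kappa_p\,\|T\|.
$$
\end{theorem}

\begin{proof}
Let $x\in L_p(\mu)$ and $f\in L_q(\mu)$ satisfy $\|x\|_p^p=1/p$ and
$\|f\|_q^q=1/q$. Define
$$
u=\pm\bigl(|x|^p+|f|^q\bigr)^{1/p},
$$
with the plus sign at the points where $T^*f\geq0$ and the minus sign
elsewhere. Then $\|u\|_p=1$, $|x|\leq|u|$ and $|f|\leq|u|^{p-1}$. Hence
\begin{align*}
\pair{f}{Tx}=\pair{T^*f}{x}&\leq\int_\Omega|T^*f|\,|u|\,d\mu
=\pair{T^*f}{u}\\
&=\pair{f}{Tu}\leq\int_\Omega|u|^{p-1}|Tu|\,d\mu\leq|v|(T).
\end{align*}
The supremum of $\pair{f}{Tx}$ over all such $x$ and $f$ is
$p^{-1/p}q^{-1/q}\|T\|$.
\end{proof}

The two theorems give $v(T)\geq\kappa_pM_p\|T\|$, which proves
\eqref{eq:main} and with it the main theorem of \cite{MMP1}.

\begin{corollary}\label{cor:main}
For any positive measure $\mu$ and any $1<p<\infty$, the real space
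$L_p(\mu)$ has
$$
n\bigl(L_p(\mu)\bigr)\geq\kappa_pM_p\geq\frac{M_p}{2}
\geq\frac{M_p}{12\e}\,.
$$
In particular, when $p\neq2$, $v$ is an equivalent norm on
$\mathcal{L}\bigl(L_p(\mu)\bigr)$.
\end{corollary}

Since $\kappa_p\geq1/2$, Theorem~\ref{thm:norm} also contains the other
estimate of \cite{MMP1}, namely $|v|(T)\geq\|T\|/(2\e)$.

We close with two remarks on the constants. First, $M_p$ is the largest
constant for which Theorem~\ref{thm:radii} holds for all measures.
Indeed, the operator $J(x_1,x_2)=(-x_2,x_1)$ on $\ell_p^2$ satisfies
$$
\bigl|\pair{x^\#}{Jx}\bigr|
=\bigl|\,|x_1|\,|x_2|^{p-1}-|x_1|^{p-1}|x_2|\,\bigr|,
$$
so $v(J)=M_p$, while the vector $2^{-1/p}(1,1)$ shows that
$|v|(J)\geq1$.

Second, Corollary~\ref{cor:main} is asymptotically sharp at both ends of
the scale. For fixed $t\in(0,1)$, the quotient $|t^{p-1}-t|/(1+t^p)$
tends to $t$ as $p\to\infty$ and to $(1-t)/(1+t)$ as $p\to1$. Since
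$M_p\leq1$, it follows that $M_p\to1$ in both cases, and $\kappa_p\to1$
as well. A numerical index never exceeds $1$, so
$n\bigl(L_p(\mu)\bigr)\to1$ as $p\to1$ and as $p\to\infty$, uniformly in
$\mu$. For fixed $p\neq2$ we do not claim that $\kappa_pM_p$ is optimal,
although according to (d) the factor $\kappa_p$ cannot simply be dropped.

\begin{thebibliography}{9}

\bibitem{BD}
F.~F. Bonsall and J.~Duncan,
\emph{Numerical Ranges of Operators on Normed Spaces and of Elements of
Normed Algebras}, London Math. Soc. Lecture Note Ser. 2, Cambridge
University Press, 1971.

\bibitem{Chiclana}
R.~Chiclana,
\emph{The numerical index of two-dimensional real $\ell_p$ spaces},
preprint (2026), arXiv:2606.01675.

\bibitem{DMPW}
J.~Duncan, C.~M. McGregor, J.~D. Pryce and A.~J. White,
\emph{The numerical index of a normed space},
J. London Math. Soc. (2) \textbf{2} (1970), 481--488.

\bibitem{KMP}
V.~Kadets, M.~Mart\'{\i}n and R.~Pay\'a,
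\emph{Recent progress and open questions on the numerical index of Banach
spaces}, RACSAM \textbf{100} (2006), 155--182.

\bibitem{MM}
M.~Mart\'{\i}n and J.~Mer\'{\i},
\emph{A note on the numerical index of the $L_p$ space of dimension two},
Linear Multilinear Algebra \textbf{57} (2009), 201--204.

\bibitem{MMP1}
M.~Mart\'{\i}n, J.~Mer\'{\i} and M.~Popov,
\emph{On the numerical index of real $L_p(\mu)$-spaces},
Israel J. Math. \textbf{184} (2011), 183--192; arXiv:0903.2704.

\bibitem{MMP2}
M.~Mart\'{\i}n, J.~Mer\'{\i} and M.~Popov,
\emph{On the numerical radius of operators in Lebesgue spaces},
J. Funct. Anal. \textbf{261} (2011), 149--168; arXiv:1011.4785.

\bibitem{Perelmuter}
M.~A. Perelmuter,
\emph{A strict numerical-index bound for complex Lebesgue spaces},
preprint (2026), arXiv:2611.39571.

\end{thebibliography}

\end{document}
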